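\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\tSol}{\widetilde{\mathit{Sol}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ev}{\mathrm{ev}}
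\newcommand{\od}{\mathrm{od}}
\newcommand{\gm}{\mathbin{\#}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[The peak algebra is a retract]{The peak algebra is a retract of the descent algebras of types B and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar, Bergeron and Nyman proved that forgetting signs maps the descent algebras of types B and D onto the peak algebra $\PP_n$. We prove that both surjections split. The sections are explicit. After the standard bases of the descent algebras are rescaled by powers of $2$, the sections are defined over $\Z$, and hence over every commutative ring. Without rescaling, a section exists exactly when $2$ is invertible. In that case $\PP_n$ is also an idempotent corner of the descent algebra of type B. In characteristic zero, the whole descent algebra of type B is a split extension of a product of peak algebras by a nilpotent ideal. Finally, we split the surjections onto the higher order peak algebras and prove a conjecture of Aguiar, Novelli and Thibon on Hilbert series.
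\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $w$ be a permutation of $1,\dots,n$ and put $w_0=0$. A position $1\le i<n$ is a descent of $w$ when $w_i>w_{i+1}$, and a peak when in addition $w_{i-1}<w_i$. Solomon~\cite{Sol} showed that the sums of the descent classes of a finite Coxeter group span an algebra. Nyman~\cite{Nym} found a non-unital analog for the peaks other than $1$, studied further by Schocker~\cite{Sch}. Aguiar, Bergeron and Nyman then proved that the sums of the peak classes span a unital algebra $\PP_n$, and that forgetting signs gives surjections
\[
\varphi:\Sol(B_n)\to\PP_n,\qquad \psi:\Sol(D_n)\to\PP_n
\]
from the descent algebras of types B and D~\cite[Theorem 4.2]{ABN}.

The map $\varphi$ has since been the main tool for studying $\PP_n$. It was used to find bases and the radical~\cite{ANO}, and to describe the representations generated by the idempotents of $\PP_n$~\cite{ABR}. Aguiar, Novelli and Thibon~\cite{ANT} extended the theorem to unital versions of the higher order peak algebras of~\cite{KT}, whose quivers and Cartan invariants were studied in~\cite{NST}. In these works the peak algebra is a quotient of an algebra of signed permutations.

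We show that it is also a subalgebra: $\varphi$ and $\psi$ have multiplicative sections. Moreover, no hypothesis on the coefficients is needed, provided that one uses the right integral forms of the descent algebras.

The paper is organized as follows. Section~\ref{S:prelim} collects the known facts that we use. In Section~\ref{S:forms} we divide the standard bases of the descent algebras by powers of $2$. We prove that the resulting lattices $\tSol(B_n)$ and $\tSol(D_n)$ are rings, and that they map onto the integral peak algebra $\PP_n(\Z)$.

The sections come from the geometric mean of two noncommutative series, studied in Section~\ref{S:mean}. Although this mean involves a square root, it is integral for the rescaled lattice. Section~\ref{S:split} contains the main result (Theorem~\ref{T:main}): \emph{the ring morphisms}
\[
\tSol(B_n)\to\PP_n(\Z),\qquad \tSol(D_n)\to\PP_n(\Z)
\]
\emph{have unital sections.} In fact, the larger ring $\PP_n(\Z)\times\PP_{n-1}(\Z)$ is a retract of $\tSol(B_n)$. The rescaling cannot be avoided: with Solomon's own lattices, the surjections onto the images split over a ring $\kk$ if and only if $2$ is invertible in $\kk$ (Theorem~\ref{T:sharp}).

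Section~\ref{S:corners} goes further in type B. When $2$ is invertible, $\PP_n$ is a corner $e\,\Sol(B_n)\,e$ and $\varphi$ preserves all Ext groups (Theorem~\ref{T:corner}). Over $\Q$, the rest of $\Sol(B_n)$ is built from smaller peak algebras. Namely, there is a split surjection
\[
\Sol(B_n)\to\prod_{m=0}^n \PP_m^{\,\mathrm{par}(\lfloor (n-m)/2\rfloor)}
\]
with nilpotent kernel, where $\mathrm{par}$ is the partition function (Theorem~\ref{T:diagonal}). The map $\varphi$ is its component with $m=n$.

In Section~\ref{S:higher} we show that the surjections of~\cite{ANT} split for every order, and we prove the conjecture stated in that paper (Theorem~\ref{T:higher}). There we work over $\mathbb{C}$ and do not obtain an integral version. Remarks~\ref{R:other} and~\ref{R:higher} give further details on related work.

\section{Descent algebras and generating series}\label{S:prelim}

Coefficients are rational unless stated otherwise. The product of a group algebra is written $\circ$.

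\subsection{The maps of Aguiar, Bergeron and Nyman}
The descent algebra of a finite Coxeter group has the basis $X_J$, where $X_J$ is the sum of the elements whose descent set is contained in $J$. As in~\cite{ABN}, the simple reflections are labeled $0,1,\dots,n-1$ in type $B_n$ and $1',1,\dots,n-1$ in type $D_n$ ($n\ge2$). We abbreviate $\{1\}\cup J$ to $1J$, and so on.

A set of integers is \emph{sparse} if no two of its elements are consecutive. For sparse $F\subseteq[1,n-1]$, let $P_F$ be the sum of the permutations with peak set $F$. These elements form a basis of $\PP_n$, and their $\Z$-span is a ring $\PP_n(\Z)$. The dimensions $d_n=\dim\PP_n$ satisfy $\sum d_nt^n=(1-t-t^2)^{-1}$.

A \emph{pseudo composition} of $n$ is a sequence $\ba=(a_0,a_1,\dots,a_l)$ of integers with sum $n$, where $a_0\ge0$ and $a_1,\dots,a_l>0$. Put $\ell(\ba)=l$. We identify $\ba$ with the $l$-element subset $\{a_0,a_0+a_1,\dots,a_0+\dots+a_{l-1}\}$ of $[0,n-1]$. Following~\cite{ANO}, we call $\ba$ \emph{almost-odd} if $a_0$ is even and $a_1,\dots,a_l$ are odd. There are $d_n$ almost-odd compositions of $n$, since their generating function is $(1-t^2)^{-1}\bigl(1-t/(1-t^2)\bigr)^{-1}$.

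We use the following results from Sections 2--5 of~\cite{ABN}. First,
\begin{equation}\label{E:phi}
\varphi(X_J)=2^{\#J}\sum_{F\subseteq J\cup(J+1)}P_F .
\end{equation}
Second, $\varphi=\psi\chi$, where $\chi:\Sol(B_n)\to\Sol(D_n)$ is Mahajan's morphism of algebras~\cite{Mah}. For $J\subseteq[2,n-1]$ it is given by
\begin{equation}\label{E:chi}
\begin{aligned}
X_J&\mapsto X_J, & X_{1J}&\mapsto X_{1'1J},\\
X_{0J}&\mapsto X_{1'J}+X_{1J},\quad & X_{01J}&\mapsto 2X_{1'1J}.
\end{aligned}
\end{equation}
For such $J$ we also have $\psi(X_{1'J})=\psi(X_{1J})$. Third, there are morphisms of algebras
\[
\beta:\Sol(B_n)\to\Sol(B_{n-1}),\quad \gamma:\Sol(D_n)\to\Sol(B_{n-2}),\quad \pi:\PP_n\to\PP_{n-2}
\]
such that $\pi\varphi=\varphi\beta^2$ and $\pi\psi=\varphi\gamma$. The map $\beta$ sends $X_J$ to $X_{J-1}$ if $0\notin J$, and to $0$ otherwise. The map $\gamma$ sends $X_J$ to $X_{J-2}$ if $1,1'\notin J$, and to $0$ otherwise.

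\subsection{The Mantaci--Reutenauer algebra}
Let $\cM_n$ be the Mantaci--Reutenauer subalgebra of the group algebra of signed permutations~\cite{MR}. The sum $\cM=\bigoplus_n\cM_n$ is a graded Hopf algebra under the external product, which we write as juxtaposition. The $\circ$-product of elements of different degrees is zero.

A \emph{series} is a formal sum $g=\sum_{n\ge0}g_n$ with $g_n\in\cM_n\otimes\Q[t_0,t_1,\dots]$. Its \emph{coefficients} are the elements of $\cM$ obtained by fixing a degree and a monomial in the $t_i$. We write $g(t)=\sum t^ng_n$, and $g^\ev$ and $g^\od$ for the parts of even and odd degree. A series is \emph{grouplike} if $g_0=1$ and $\Delta g=g\otimes g$.

Let $S_n=12\dots n$ and $\bar S_n=\bar1\bar2\dots\bar n$, and put $\sigma=\sum S_n$ and $\bar\sigma=\sum\bar S_n$. The following facts are in~\cite[Sections 7 and 8]{ABN} and~\cite[Sections 2 and 3]{ANT}. (The internal product of~\cite{ANT} is opposite to $\circ$.)
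\begin{enumerate}
\item[(M1)] $\cM$ is freely generated by the $S_n$ and $\bar S_n$ with $n\geq1$, and $\sigma$ and $\bar\sigma$ are grouplike. The Hopf automorphism $x\mapsto\bar x$ that exchanges them satisfies $\bar x=x\circ\bar\sigma=\bar\sigma\circ x$.
\item[(M2)] $x\circ(x'x'')=\sum(x_{(1)}\circ x')(x_{(2)}\circ x'')$, where $\Delta x=\sum x_{(1)}\otimes x_{(2)}$.
\item[(M3)] Put $\theta(g)=\bar g(-1)$ and $Q=\theta(\sigma)^{-1}\sigma$. Then the basis of $\Sol(B_n)$ is given by $X_\ba=S_{a_0}Q_{a_1}\cdots Q_{a_l}$.
\item[(M4)] $\varphi$ is a morphism of Hopf algebras from $\cM$ onto the free algebra on the $S_n$, and $\varphi(\bar x)=\varphi(x)$.
\end{enumerate}
Let $\cI$ be the subalgebra of $\cM$ generated by the $Q_n$. Thus $\bigoplus_n\Sol(B_n)=\bigoplus_jS_j\cI$, and $\beta(S_jh)=S_{j-1}h$ for $h\in\cI$, with $S_{-1}=0$.

\begin{lemm}\label{L:eval}
If $f$ is grouplike, then $x\mapsto f\circ x$ is a morphism of graded Hopf algebras that commutes with the bar and sends $\sigma$ to $f$. In particular,
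\begin{equation}\label{E:evalQ}
f\circ Q=\theta(f)^{-1}f .
\end{equation}
Moreover, $\Delta(x\circ x')=\Delta(x)\circ\Delta(x')$ for all $x,x'\in\cM$.
\end{lemm}
\begin{proof}
The map is multiplicative by (M2) and commutes with the bar by (M1). It preserves $\Delta$ because it sends $\sigma$ and $\bar\sigma$ to grouplike series. This is the last assertion for $x=f$. The general case follows, since the coefficients of products of the series $\sigma(t_i)$ and $\bar\sigma(t_i)$ span $\cM$.
\end{proof}

\section{Rescaled integral forms}\label{S:forms}

\begin{defi}
In type B, put $\tX_J=2^{-\#J}X_J$, and let $\tSol(B_n)$ be the $\Z$-span of the $\tX_J$. Let $\tSol(D_n)$ be the $\Z$-span of $\chi(\tSol(B_n))$ and the elements
\[
2^{-\#J-1}(X_{1'J}-X_{1J}),\qquad J\subseteq[2,n-1].
\]
\end{defi}

By~\eqref{E:chi}, these lattices contain Solomon's lattices, the $\Z$-spans of the $X_J$, and agree with them after $2$ is inverted.

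\begin{prop}\label{P:rings}
$\tSol(B_n)$ and $\tSol(D_n)$ are subrings of the descent algebras.
\end{prop}
\begin{proof}
The faces of the reflection arrangement of a finite Coxeter group $W$ form a monoid $\Sigma$, in which $FG$ is the face reached by moving slightly from $F$ towards $G$. A face has type $J$ if it is in the orbit of the face of the fundamental chamber whose stabilizer is generated by the simple reflections outside $J$. By Bidigare's theorem~\cite{Bid},~\cite[Section 9]{Bro}, sending $X_J$ to the sum of the faces of type $J$ is an anti-isomorphism from the descent algebra onto $(\Q\Sigma)^W$.

In type B, we represent a face by the unique integer vector in it whose nonzero absolute values form an interval $[1,l]$. Its type is $\ba$, where $a_i$ counts the coordinates of absolute value $i$. Let $\xi_\ba$ be the sum of the faces of type $\ba$. If $a_0=0$, let $\xi'_\ba$ be the same sum with each face weighted by the product of the signs of its coordinates. We claim that the $\Z$-span $\mathcal Z$ of all $2^{-\ell(\ba)}\xi_\ba$ and $2^{-\ell(\ba)}\xi'_\ba$ is a ring.

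The $\xi_\ba$ form a basis of the invariants of the group of signed permutations. The $\xi'_\ba$ form a basis of the semi-invariants for the character $(-1)^{\text{number of bars}}$. Hence the product of $\xi_\ba$ or $\xi'_\ba$ by $\xi_\bb$ or $\xi'_\bb$ is a combination of the $\xi_\bc$ alone or of the $\xi'_\bc$ alone. The coefficient indexed by $\bc$ is the coefficient $N$ of the nonnegative, weakly increasing face $H$ of type $\bc$. With $m=\ell(\bc)$, we must show that
\begin{equation}\label{E:div}
N\in 2^{\ell(\ba)+\ell(\bb)-m}\,\Z .
\end{equation}

If $FG=H$ and $F$ has type $\ba$, then $F$ is the nonnegative, weakly increasing face of that type, and it has weight $1$. It cuts the set $[0,m]$ into consecutive intervals $I_0,I_1,\dots,I_{\ell(\ba)}$, with $0\in I_0$, by taking the value $r$ wherever $H$ takes a value in $I_r$. The equation $FG=H$ then says that $G$ takes a constant value $g_i$ on the coordinates where $H$ equals $i$, and that $(g_i)$ is strictly increasing on each $I_r$. Here $g_0=0$.

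Fix the absolute values $|g_i|$, which determine the type of $G$, and sum the weights over the admissible signs. The signs in different intervals are chosen independently, so this sum is a product of integers, one for each interval. Call $I_r$ \emph{good} if $r\ge1$ and the $|g_i|$ with $i\in I_r$ are nonzero and distinct. In a good interval, changing the sign of the entry of least absolute value keeps the sequence increasing. The number of choices is therefore even, and so is the corresponding factor.

An interval $I_r$ with $r\geq 1$ that is not good supplies at most $\#I_r-1$ nonzero absolute values. Since $\ell(\bb)$ such values occur in all, there are at most $m-\ell(\bb)$ of these intervals. Thus at least $\ell(\ba)+\ell(\bb)-m$ intervals are good. This proves~\eqref{E:div} and the claim.

The invariants in $\mathcal Z$ form a ring, which corresponds to $\tSol(B_n)$. For type D, send each face of type B to the face of type D that contains it. This is a morphism of monoids, so the image of $\mathcal Z$ is a ring. It sends $\xi_\ba$ to the element corresponding to $\chi(X_\ba)$; the four cases of~\eqref{E:chi} are $a_0\ge2$; $a_0=1$; $a_0=0$ with $a_1\ge2$; and $a_0=0$ with $a_1=1$. It kills $\xi'_\ba$ if $a_1=1$, because faces that differ in the sign of the smallest coordinate cancel. If $a_1\ge2$, then $\ba=0J$ with $J\subseteq[2,n-1]$, and the faces of weight $1$ and $-1$ are those of types $1'J$ and $1J$. So the image of $\mathcal Z$ corresponds to $\tSol(D_n)$.
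\end{proof}

\begin{prop}\label{P:onto}
$\varphi(\tSol(B_n))=\psi(\tSol(D_n))=\PP_n(\Z)$.
\end{prop}
\begin{proof}
We use the triangularity argument of~\cite[Theorem 4.2]{ABN}. By~\eqref{E:phi}, each $\varphi(\tX_J)$ is a sum of distinct $P_F$. If $E$ is sparse, a sparse subset of $E\cup(E-1)$ contains at most one element of each pair $\{i-1,i\}$ with $i\in E$. So $\varphi(\tX_{E-1})$ is $P_E$ plus terms $P_F$ in which $F$ has a smaller sum than $E$. These elements therefore form a basis of $\PP_n(\Z)$. Finally, $\psi\chi=\varphi$ and $\psi$ kills $X_{1'J}-X_{1J}$.
\end{proof}

\section{A geometric mean}\label{S:mean}

The following operation is the formal version of the geometric mean of positive matrices; see~\cite{LL}. All series in the lemma have constant term $1$.

\begin{lemm}\label{L:mean}
Given series $a$ and $b$, there is a unique series $c=a\gm b$ such that $ca^{-1}c=b$, namely $c=a(a^{-1}b)^{1/2}$. It satisfies
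\begin{gather*}
a\gm a=a,\qquad a\gm b=b\gm a,\qquad a^{-1}\gm b^{-1}=(a\gm b)^{-1},\\
(gag')\gm(gbg')=g(a\gm b)g' .
\end{gather*}
The mean commutes with morphisms of graded algebras, and the mean of two grouplike series is grouplike.
\end{lemm}
\begin{proof}
The equation is equivalent to $(a^{-1}c)^2=a^{-1}b$, and square roots with constant term $1$ exist and are unique. The other assertions follow from uniqueness. For instance, $ca^{-1}c=b$ is equivalent to $cb^{-1}c=a$. If $a$ and $b$ are grouplike, then $\Delta c$ and $c\otimes c$ are both the mean of $a\otimes a$ and $b\otimes b$.
\end{proof}

\begin{defi}
Put
\[
U=Q\gm\bar Q,\qquad T=(U-1)(U+1)^{-1},\qquad y=\tfrac12(Q-1).
\]
Let $\cU$ be the subalgebra of $\cM$ generated by the $U_n$, or equivalently by the $T_n$. Let $\cI_\Z$ be the subring generated by the $y_n$.
\end{defi}

By (M3), $\tX_\ba=S_{a_0}y_{a_1}\cdots y_{a_l}$. Hence $\bigoplus_n\tSol(B_n)=\bigoplus_jS_j\cI_\Z$.

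\begin{prop}\label{P:U}
\begin{enumerate}
\item[(a)] $U$ is grouplike, $\bar U=U$ and $\varphi(U)=\varphi(Q)$.
\item[(b)] If $f$ and $g$ are grouplike and $\bar g=g$, then
\[(fg)\circ U=g(-1)^{-1}\,(f\circ U)\,g .\]
\item[(c)] $T_n=0$ for even $n$, and $T_n\in\cI_\Z$ for odd $n$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) follows from Lemma~\ref{L:mean} and (M4).

By~\eqref{E:evalQ}, $(fg)\circ Q=g(-1)^{-1}(f\circ Q)g$. Applying the bar gives the same identity for $\bar Q$. Taking the mean of the two identities gives (b), by Lemmas~\ref{L:eval} and~\ref{L:mean}.

Since $\theta$ is an involution, $\theta(Q)=Q^{-1}$ and $\theta(\bar Q)=\bar Q^{-1}$. Hence $U(-1)=\theta(U)=U^{-1}$, and so $T(-1)=-T$. Also $\bar Q=Q(-1)^{-1}$, which gives
\[
U=Q\,\bigl(Q(-1)\,Q\bigr)^{-1/2}.
\]
Now
\[
Q(-1)\,Q=(1+2y(-1))(1+2y)=1+4V,\qquad V=y^\ev+y(-1)\,y,
\]
and $V$ has coefficients in $\cI_\Z$. The central binomial coefficients $\binom{2k}{k}$ with $k\geq1$ are even, so
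\[
(1+4V)^{-1/2}=1+2\sum_{k\ge1}(-1)^k\binom{2k-1}{k}V^k .
\]
Therefore $U=1+2u$, where $u$ has coefficients in $\cI_\Z$ and no constant term. So does $T=u(1+u)^{-1}$.
\end{proof}

\section{The splitting theorem}\label{S:split}

Let $\cR_n$ be the component of degree $n$ of $\sum_jS_j\,\cU$. It lies in $\Sol(B_n)$, because $\cU\subseteq\cI$.

\begin{prop}\label{P:closed}
$\cR_n$ is a unital subalgebra of $\Sol(B_n)$ of dimension at most $d_n+d_{n-1}$.
\end{prop}
\begin{proof}
Let $g=U(t_1)\cdots U(t_k)$ and $f=\sigma(t_0)g$. As $k$ varies, the coefficients of $f$ span $\bigoplus_n\cR_n$. By Proposition~\ref{P:U}(b), the series
\[
f\circ U=g(-1)^{-1}\,U(t_0)\,g
\]
has coefficients in $\cU$. By Lemma~\ref{L:eval}, so does $f\circ h$ for every $h\in\cU$. Hence $f\circ(S_ih)=f_i\,(f\circ h)$ has coefficients in $\sum_jS_j\,\cU$. This proves that $\cR_n$ is closed under $\circ$. It contains the unit $S_n$.

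By Proposition~\ref{P:U}(c), $\cR_n$ is spanned by the $S_{a_0}T_{a_1}\cdots T_{a_l}$ with $a_1,\dots,a_l$ odd. There are $d_n$ of these with $a_0$ even and $d_{n-1}$ with $a_0$ odd.
\end{proof}

\begin{thm}\label{T:main}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] The morphism $\Phi=(\varphi,\varphi\beta)$ restricts to an isomorphism of rings
\[
\cR_n\cap\tSol(B_n)\longrightarrow\PP_n(\Z)\times\PP_{n-1}(\Z).
\]
\item[(b)] The surjections
\[\varphi:\tSol(B_n)\to\PP_n(\Z)\quad\text{and}\quad\psi:\tSol(D_n)\to\PP_n(\Z)\quad(n\ge2)\]
have sections that are morphisms of unital rings.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\tau=\varphi(T)$. By (M4) and Proposition~\ref{P:U}(a),
\[
\sigma(-1)^{-1}\sigma=\varphi(Q)=(1+\tau)(1-\tau)^{-1}.
\]
Thus $(\sigma^\ev+\sigma^\od)(1-\tau)=(\sigma^\ev-\sigma^\od)(1+\tau)$. This and the preceding identity give
\begin{equation}\label{E:tau}
\sigma^\od=\sigma^\ev\tau,\qquad \varphi(y)=\tau(1-\tau)^{-1}.
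\end{equation}
By Proposition~\ref{P:onto}, the products $S_{a_0}\varphi(y_{a_1})\cdots\varphi(y_{a_l})$ span $\PP_n(\Z)$. By~\eqref{E:tau}, so do the elements $S_{a_0}\tau_{a_1}\cdots\tau_{a_l}$ with $\ba$ almost-odd.

Define
\[
C=(\sigma^\ev-\sigma^\od T)(1-T^2)^{-1},\qquad C'=(\sigma^\od-\sigma^\ev T)(1-T^2)^{-1}.
\]
The series $C$ has only even components and $C'$ only odd ones. By~\eqref{E:tau}, $\varphi(C)=\sigma^\ev$ and $\varphi(C')=0$. The map $\beta$ exchanges $\sigma^\ev$ and $\sigma^\od$ and is right $\cI$-linear, so it exchanges $C$ and $C'$. Consequently, for almost-odd compositions $\ba$ of $n$ and $\bb$ of $n-1$,
\begin{align*}
\Phi(C_{a_0}T_{a_1}\cdots T_{a_l})&=(S_{a_0}\tau_{a_1}\cdots\tau_{a_l},\,0),\\
\Phi(C'_{b_0+1}T_{b_1}\cdots T_{b_k})&=(0,\,S_{b_0}\tau_{b_1}\cdots\tau_{b_k}).
\end{align*}
The arguments of $\Phi$ lie in $\cR_n\cap\tSol(B_n)$, by Proposition~\ref{P:U}(c). Since $\beta$ preserves the rescaled lattices, $\Phi$ maps this ring into $\PP_n(\Z)\times\PP_{n-1}(\Z)$, and we have shown that it maps it onto. The bound in Proposition~\ref{P:closed} forces $\Phi$ to be injective on $\cR_n$. This proves (a).

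Let $\varepsilon(x)$ be the sum of the coefficients of the permutations in $x$. Then $x\mapsto\Phi^{-1}(x,\varepsilon(x)1)$ is a unital section of $\varphi$. Its composite with $\chi$ is a unital section of $\psi$.
\end{proof}

Sections survive extension of scalars, so we obtain the following.

\begin{coro}\label{C:rings}
For every commutative ring $\kk$, the peak algebra over $\kk$ is a retract of $\kk\otimes\tSol(B_n)$ and of $\kk\otimes\tSol(D_n)$. If $2$ is invertible in $\kk$, these are the usual descent algebras over $\kk$.
\end{coro}

\begin{rem}
The non-unital section $s(x)=\Phi^{-1}(x,0)$ is given by
\[
s(S_{a_0}\tau_{a_1}\cdots\tau_{a_l})=C_{a_0}T_{a_1}\cdots T_{a_l}\qquad(\ba\text{ almost-odd}).
\]
Since $\beta^2(C)=C$, it satisfies $\beta^2s=s\pi$. Thus it splits the morphism of exact sequences in~\cite[Corollary 5.10]{ABN}. In low degrees,
\[
T_1=y_1,\qquad T_3=y_3-y_1y_2-y_2y_1+y_1^3,\qquad C_2=S_2-S_1y_1+y_1^2 .
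\]
For $n=3$ this gives
\begin{align*}
s(P_\emptyset+P_{\{1\}}+P_{\{2\}})&=\tX_{\{0,1,2\}},\\
s(P_\emptyset+P_{\{2\}})&=\tX_{\{2\}}-\tX_{\{1,2\}}+\tX_{\{0,1,2\}},\\
s(P_{\{2\}})&=\tX_{\{0,1\}}+\tX_{\{0,2\}}-\tX_{\{0\}}-\tX_{\{0,1,2\}}.
\end{align*}
\end{rem}

\section{Solomon's integral forms}\label{S:sharp}

By~\eqref{E:phi}, Solomon's lattice of type B does not map onto $\PP_n(\Z)$ when $n\geq 2$. One might still hope to split the map onto its image. This fails in both types.

\begin{thm}\label{T:sharp}
Let $L$ be the $\Z$-span of the $X_J$ in $\Sol(B_n)$, $n\ge2$, or in $\Sol(D_n)$, $n\ge4$. Let $L'$ be its image in $\PP_n$, and let $\kk$ be a commutative ring. Then $\kk\otimes L\to\kk\otimes L'$ has a multiplicative $\kk$-linear section if and only if $2$ is invertible in $\kk$.
\end{thm}
\begin{proof}
If $2$ is invertible, apply Corollary~\ref{C:rings}. Otherwise, passing to a residue field, we may assume that $\kk$ is a field of characteristic $2$. Let $x\in L'$ be the image of $X_{\{n-1\}}$. We show that $x\circ x=0$ in $\kk\otimes L'$, while no preimage of $x$ in $\kk\otimes L$ has square zero.

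Consider type B first. The faces of type $\{n-1\}$ are the signed coordinate vectors, and multiplying them gives
\[
X_{\{n-1\}}\circ X_{\{n-1\}}=2X_{\{n-1\}}+X_{\{n-2,n-1\}} .
\]
By~\eqref{E:phi}, $\varphi(X_{\{n-2,n-1\}})=2\varphi(X_{\{n-2\}})$. Hence $x\circ x\in2L'$.

Half the coefficient of $P_{\{n-1\}}$ is an integer-valued linear form on $L'$. By~\eqref{E:phi}, it is odd on $\varphi(X_J)$ exactly when $J=\{n-2\}$ or $J=\{n-1\}$. So any preimage $z=\sum c_JX_J$ of $x$ satisfies $c_{\{n-2\}}+c_{\{n-1\}}=1$. In the descent algebra of type $B_2$ over $\kk$ we have
\[
\beta^{n-2}(z)=c_\emptyset 1+c_{\{n-2\}}X_{\{0\}}+c_{\{n-1\}}X_{\{1\}}+c_{\{n-2,n-1\}}X_{\{0,1\}} .
\]
In that algebra $X_{\{0\}}$ and $X_{\{1\}}$ both have square $X_{\{0,1\}}$, and all other products of two of $X_{\{0\}},X_{\{1\}},X_{\{0,1\}}$ vanish. The square of $\beta^{n-2}(z)$ is therefore $c_\emptyset^21+X_{\{0,1\}}\ne0$.

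In type D the element $x$ is the same, by~\eqref{E:chi}, and $L'$ contains the image of the lattice of type B. So again $x\circ x\in2L'$. Because $\pi\psi=\varphi\gamma$, the map $\gamma$ sends a preimage $z$ of $x$ to a preimage of $\varphi(X_{\{n-3\}})$ in type $B_{n-2}$. By the first case, $\gamma(z)$ has nonzero square, and hence so does $z$.
\end{proof}

\section{Peak algebras as corners}\label{S:corners}

\subsection{The kernel is generated by an idempotent}

\begin{lemm}\label{L:corner}
Let $\phi:A\to P$ be a surjective morphism of rings that is bijective on a right ideal $\cL$ of $A$. Let $e\in\cL$ be the preimage of $1$. Then $e$ is idempotent, $\cL=eA=eAe\cong P$ and $\Ker\phi=(1-e)A$. Moreover, $\Ext^i_P(M,M')\cong\Ext^i_A(M,M')$ for all right $P$-modules $M,M'$ and all $i$.
\end{lemm}
\begin{proof}
We have $A=\cL\oplus\Ker\phi$ as right ideals. So $e$ is idempotent, $\cL=eA$ and $\Ker\phi=(1-e)A$. Also $eA(1-e)\subseteq\cL\cap\Ker\phi=0$. Since $P\cong eA$ is a projective right $A$-module, a projective resolution over $P$ is also one over $A$.
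\end{proof}

Put $\kappa=\sigma Q^{-1/2}$, a grouplike series. From $\theta(\sigma)=\sigma Q^{-1}$ and $\theta(Q)=Q^{-1}$ we get $\theta(\kappa)=\kappa$. By (M4), $\varphi(\kappa_j)=0$ for odd $j$. By~\eqref{E:evalQ}, $(\kappa(t_0)g)\circ Q=g\circ Q$ for every grouplike $g$. Therefore
\begin{equation}\label{E:kappa}
(\kappa(t_0)g)\circ h=g\circ h\qquad(h\in\cI).
\end{equation}
By linearity, this also holds for any $g\in\cI$, since the coefficients of the series $Q(t_1)\cdots Q(t_k)$ span $\cI$.

\begin{thm}\label{T:corner}
Over any commutative ring in which $2$ is invertible, the conclusions of Lemma~\ref{L:corner} hold for $\varphi:\Sol(B_n)\to\PP_n$. The idempotent $e$ is the component of degree $n$ of $\kappa^\ev U^{1/2}$.
\end{thm}
\begin{proof}
We first work over $\Q$. Let $g=U(t_1)\cdots U(t_k)$ and $h\in\cI$. Since $g\circ Q=g(-1)^{-1}g$ has coefficients in $\cU$, so does $g\circ h$. By~\eqref{E:kappa},
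\[
(\kappa(t_0)g)\circ(S_ih)=(\kappa(t_0)g)_i\,(g\circ h).
\]
Taking the coefficient of $t_0^j$ gives
\begin{equation}\label{E:ideal}
(\kappa_jg)\circ(S_ih)=\kappa_j\,g_{i-j}\,(g\circ h),
\end{equation}
where $g_{i-j}=0$ if $i<j$. Thus the component $\cL$ of degree $n$ of $\sum_{j\text{ even}}\kappa_j\,\cU$ is a right ideal of $\Sol(B_n)$. It contains $e$, and $\varphi(e)=1$ because $\varphi(\kappa^\ev U^{1/2})=\varphi(\kappa Q^{1/2})=\sigma$. So $\varphi$ maps $\cL$ onto $\PP_n$. By Proposition~\ref{P:U}(c), $\dim\cL\le d_n$, so $\varphi$ is bijective on $\cL$.

The element $e$ has coefficients in $\Z[1/2]$. Over that ring, the right ideal generated by $e$ therefore maps bijectively onto the peak algebra, by Proposition~\ref{P:onto}. This property survives extension of scalars.
\end{proof}

\begin{rem}\label{R:nocorner}
Theorem~\ref{T:corner} fails for $\tSol(B_4)$, so Theorem~\ref{T:main} is not explained by an idempotent. Indeed, counting the faces of each type fixed by a given signed permutation defines a morphism of algebras $\Sol(B_4)\to\Q$~\cite{Sol}. For $\bar1\bar2\bar3\bar4$ we get $\varphi\beta^4=\pi^2\varphi$, which is $1$ on $\tX_\emptyset$ and $0$ on the other $\tX_J$. For $2143$ we get a morphism that is $1$ on $\tX_\emptyset$, is $2$ on $\tX_{\{0\}},\tX_{\{2\}},\tX_{\{0,2\}}$, and is $0$ on the other $\tX_J$. The first vanishes on $\Ker\varphi$. The second does not, since $\tX_{\{0,2\}}-\tX_{\{0,1,2\}}\in\Ker\varphi$. On an idempotent generating the kernel they would take the values $0$ and $1$, but they agree modulo $2$.
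\end{rem}

\subsection{The other corners}
We now work over $\Q$. Put $p=\frac12\log Q$. The $p_a$ are primitive and generate $\cI$. Since $\theta(p)=-p$, we have $\bar p_a=(-1)^{a+1}p_a$, and so $\varphi(p_a)=0$ for even $a$. Because $\sigma=\kappa\exp(p)$, the elements
\[
Z_\ba=\kappa_{a_0}p_{a_1}\cdots p_{a_l}
\]
span $\Sol(B_n)$, and hence form a basis of it. Their images under $\varphi$ vanish unless $\ba$ is almost-odd, so the remaining $d_n$ images form a basis of $\PP_n$.

The \emph{class} of $\ba$ is the pair $\nu=(\epsilon,\mu)$, where $\epsilon\in\{0,1\}$ is the parity of $a_0$ and $\mu$ is the partition formed by the even numbers among $a_1,\dots,a_l$. Put $m(\nu)=n-\epsilon-|\mu|$. For each $m\in[0,n]$ there are $\mathrm{par}(\lfloor(n-m)/2\rfloor)$ classes with $m(\nu)=m$.

\begin{thm}\label{T:diagonal}
There are orthogonal idempotents $e_\nu\in\Sol(B_n)$ with sum $1$, one for each class, and a nilpotent ideal $\cN$, such that
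\[
\Sol(B_n)=\cN\oplus\bigoplus_\nu e_\nu\circ\Sol(B_n)\circ e_\nu
\quad\text{and}\quad
e_\nu\circ\Sol(B_n)\circ e_\nu\cong\PP_{m(\nu)} .
\]
\end{thm}
\begin{proof}
\emph{The idempotents.} Let $f=\kappa(t_0)\exp(\sum_{a\ge1}t_ap_a)$. By~\eqref{E:evalQ}, $f\circ Q=\exp(2\sum t_ap_a)$. Hence $f\circ p_a=t_ap_a$ and $f\circ\kappa=\kappa(t_0)$, so that
\begin{equation}\label{E:eigen}
f\circ Z_\ba=t_0^{a_0}t_{a_1}\cdots t_{a_l}\,Z_\ba .
\end{equation}
Let $e_\nu$ be the sum of the coefficients in $f_n$ of the distinct monomials $t_0^{a_0}t_{a_1}\cdots t_{a_l}$ of class $\nu$. It is a combination of the $Z_\ba$ of class $\nu$. By~\eqref{E:eigen}, left multiplication by $e_\nu$ is the projection onto their span. So the $e_\nu$ are orthogonal idempotents with sum $1$.

\emph{The maps to peak algebras.} For $x\in\Sol(B_a)$, let $\omega_a(x)$ be the coefficient of $p_a$ in the basis $Z_\ba$, and let $\omega_a$ vanish in other degrees. By~\eqref{E:eigen}, $p_a\circ x=\omega_a(x)p_a$, so $\omega_a$ is a morphism of algebras $\Sol(B_a)\to\Q$. By Lemma~\ref{L:eval},
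\[
\partial_a=(\omega_a\otimes\mathrm{id})\Delta:\Sol(B_n)\to\Sol(B_{n-a})
\]
is a morphism of algebras too. It deletes one letter $p_a$ from $Z_\ba$ in all possible ways. Also, $\beta(\kappa_jh)=\kappa_{j-1}h$ for $h\in\cI$. For $\nu=(\epsilon,\mu)$, where $\mu$ has $k$ parts, put
\[
\Psi_\nu=\varphi\,\beta^\epsilon\,\partial_{\mu_1}\cdots\partial_{\mu_k}:\Sol(B_n)\to\PP_{m(\nu)} .
\]
This kills $Z_\ba$ unless $\ba$ has class $\nu$. In that case it gives $c_\mu\varphi(Z_{\ba'})$, where $c_\mu>0$ depends only on $\mu$, and $\ba'$ is obtained by subtracting $\epsilon$ from $a_0$ and deleting the even numbers among $a_1,\dots,a_l$.

Hence $\Psi=(\Psi_\nu)$ maps $\Sol(B_n)$ onto $\prod_\nu\PP_{m(\nu)}$, and it sends $e_\nu$ to the unit of the factor $\nu$. Two basis elements have the same image exactly when they are related by a sequence of exchanges of a letter $p_b$, $b$ even, with an adjacent letter $p_c$. So $\cN=\Ker\Psi$ is spanned by the elements
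\[
z=\kappa_j\,p_{a_1}\cdots p_{a_i}\,[p_b,p_c]\,p_{a_{i+1}}\cdots p_{a_l},\qquad b\text{ even},
\]
where the bracket is the commutator for the external product.

\emph{The corners meet $\cN$ trivially.} It suffices to show that $z\circ Z_\bb=0$ when $z$ and $\bb$ have the same class $\nu=(\epsilon,\mu)$. Regard $z$ as $\kappa_j$ times a word in primitive letters, with $[p_b,p_c]$ counted as one letter. The bar multiplies each letter by $\pm1$; call the letter \emph{negative} if the sign is $-1$. By (M2), $z\circ Z_\bb$ is a sum of terms
\[
\bigl((\kappa_{j_0}v_0)\circ\kappa_{b_0}\bigr)\prod_{i\ge1}\bigl((\kappa_{j_i}v_i)\circ p_{b_i}\bigr),
\]
where $\sum j_i=j$ and the letters of $z$ are distributed among subwords $v_i$. In a nonzero term, $j_i=0$ for $i\ge1$ by~\eqref{E:kappa}, so $v_i$ has degree $b_i$. If $b_i$ is even, $v_i$ must contain a negative letter, since otherwise
\[
v_i\circ p_{b_i}=\bar v_i\circ p_{b_i}=v_i\circ\bar p_{b_i}=-v_i\circ p_{b_i}.
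\]
Thus $z$ must have at least $k$ negative letters, and if it has exactly $k$, their total degree is at most $|\mu|$. But if $c$ is even, $z$ has $k-2$ negative letters. If $c$ is odd, it has $k$, of total degree $|\mu|+c$. So all terms vanish, and $e_\nu\circ\cN\circ e_\nu=0$.

It follows that $\Psi$ maps the corner of $e_\nu$ isomorphically onto $\PP_{m(\nu)}$, which gives the decomposition. Finally, the image of $\cN$ modulo the radical is generated by a central idempotent $e'$, and $e'=\sum_\nu e_\nu\circ e'\circ e_\nu=0$. So $\cN$ is nilpotent.
\end{proof}

\begin{rem}\label{R:other}
The factorization $\sigma=\kappa Q^{1/2}$ is a type B version of the even--odd factorization of characters in~\cite{ABS}. The $e_\nu$ are sums of idempotents of the kind constructed by Bergeron and Bergeron~\cite{BB}. Bases like $Z_\ba$ and $\varphi(Z_\ba)$ appear in~\cite{ANO,NST}, and~\cite[Section 8]{ABR} determines which primitive idempotents survive under $\varphi$. Over $\Q$, the existence of a corner as in Theorem~\ref{T:corner} is close to what can be read from these works and from Saliola's quiver of $\Sol(B_n)$~\cite{Sal}, although we know of no statement of it. By Remark~\ref{R:nocorner}, the integral theorem is of a different nature.
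\end{rem}

\section{Higher order peak algebras}\label{S:higher}

We now work over $\mathbb C$. Let $q$ be a primitive $r$-th root of unity, and put
\[
\theta_q(g)=\bar g(q),\qquad \sigma^\sharp=\theta_q(\sigma)^{-1}\sigma .
\]
Let $\cH$ be the subalgebra of $\cM$ generated by the components of $\sigma^\sharp$ and $\overline{\sigma^\sharp}$; it is called $\mathbf{MR}^\sharp$ in~\cite{ANT}. Put $\cA=\sum_jS_j\cH$. By~\cite[Sections 4 and 5]{ANT}, each $\cA_n$ is an algebra under $\circ$, and $\varphi(\cA_n)$ is the unital peak algebra of order $r$. For $r=2$ these are $\Sol(B_n)$ and $\PP_n$.

Part (a) below is the conjecture in~\cite[Section 6.4]{ANT}, proved there for $r\le2$.

\begin{thm}\label{T:higher}
\begin{enumerate}
\item[(a)] $\cH$ is a free algebra with one generator for each pair $(n,\eta)$ such that $n\ge1$, $\eta=\pm1$ and $\eta q^n\ne1$. Its Hilbert series is
\[
\frac{1-t^r}{1-2(t+\dots+t^r)}\quad(r\text{ odd}),\qquad
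\frac{1-t^r}{1-2(t+\dots+t^r)+t^{r/2}}\quad(r\text{ even}).
\]
\item[(b)] The conclusions of Lemma~\ref{L:corner} hold for $\varphi:\cA_n\to\varphi(\cA_n)$. In particular, this surjection has a unital section.
\end{enumerate}
\end{thm}
\begin{proof}
Say that $x\in\cM_n$ has bidegree $(n,\eta)$ if $\bar x=\eta x$. Then $\theta_q(x)=\eta q^nx$. Call the bidegree \emph{fixed} if $\eta q^n=1$, and \emph{moving} otherwise. The Campbell--Hausdorff formula determines, degree by degree, a factorization
\[
\sigma=\exp(z)\exp(p),
\]
where $z$ and $p$ are primitive series with only fixed and only moving components, respectively. Put $\kappa=\exp(z)$, so that $\theta_q(\kappa)=\kappa$. Let $v_{n,\eta}$ be the component of $z+p$ of bidegree $(n,\eta)$. It equals $\frac12(S_n+\eta\bar S_n)$ modulo products of elements of lower degree. Hence the $v_{n,\eta}$ freely generate $\cM$.

We have $\sigma^\sharp=\exp(-\theta_q(p))\exp(p)$, so $\cH$ lies in the algebra generated by the moving $v_{n,\eta}$. Conversely, the component of $\sigma^\sharp$ of bidegree $(n,\eta)$ belongs to $\cH$. If this bidegree is moving, the component is $(1-\eta q^n)v_{n,\eta}$ plus a polynomial in moving generators of lower degree. By induction, $\cH$ contains all moving generators. The fixed bidegrees are $(n,1)$ with $r\mid n$ and, for even $r$, also $(n,-1)$ with $n\equiv r/2\pmod r$. The Hilbert series in (a) follow.

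Since $\exp(\pm p)$ has coefficients in $\cH$, we have $\cA=\sum_j\kappa_j\cH$. Let $\cH^+$ be the algebra generated by the $v_{n,1}$ with $r\nmid n$, and put
\[
\cL=\sum_{r\mid j}\kappa_j\cH^+ .
\]
The algebra $\cH^+$ is spanned by the coefficients of the grouplike series $g=\exp(t_1v_{n_1,1})\cdots\exp(t_kv_{n_k,1})$ with $r\nmid n_i$. These satisfy $\bar g=g$. For $f=\kappa(t_0)g$, Lemma~\ref{L:eval} gives
\[
f\circ\sigma^\sharp=f\circ\overline{\sigma^\sharp}=g(q)^{-1}g .
\]
This series has coefficients in $\cH^+$ and does not involve $t_0$. So~\eqref{E:ideal} holds for $h\in\cH$, and its right side has coefficients in $\kappa_j\cH^+$. Thus $\cL_n$ is a right ideal of $\cA_n$.

By (M4), $\varphi$ kills the $v_{n,-1}$ and sends the $v_{n,1}$ to free generators of $\varphi(\cM)$. Hence $\varphi$ maps $\cH^+$ bijectively onto $\varphi(\cH)$, and
\[
\varphi(\kappa)=\exp\Bigl(\sum_{r\mid n}\varphi(v_{n,1})\Bigr).
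\]
So $\varphi(\kappa_j)=0$ if $r\nmid j$. The remaining $\varphi(\kappa_j)$ are nonzero, have distinct degrees, and involve none of the generators of $\varphi(\cH^+)$. They are therefore independent over $\varphi(\cH^+)$. It follows that $\varphi$ maps $\cL_n$ bijectively onto $\varphi(\cA_n)$, and Lemma~\ref{L:corner} applies. If $s$ is the inverse bijection and $e=s(1)$, then $x\mapsto s(x)+\varepsilon(x)(1-e)$ is a unital section.
\end{proof}

\begin{rem}\label{R:higher}
A similar factorization of $\sigma$, in type A, is used in~\cite[Section 5]{NST} to construct idempotents. Ours also gives the Hilbert series of $\cA$. We have $\kappa_j\ne0$ exactly when $q^j=\pm1$, and these elements form a basis of $\cA$ as a right $\cH$-module. So one divides the series in (a) by $1-t^r$ for odd $r$, and by $1-t^{r/2}$ for even $r$. In the even case, the series predicted in the arXiv version of~\cite{ANT} lacks a factor $1+t^{r/2}$. For $r=2$ our formula gives $(1-2t)^{-1}$, in agreement with $\dim\Sol(B_n)=2^n$.
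\end{rem}

\end{document}
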